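# A short proof of the Merino–Welsh inequality for series–parallel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noble and Royle proved that in a series–parallel graph without loops or bridges, the product of the numbers of acyclic and totally cyclic orientations is at least the square of the number of spanning trees. Their proof rests on a computer-assisted analysis of 380 cases. We replace it by a direct induction on one quadratic inequality for two-terminal networks, which can be checked entirely by hand. The same inequality gives a sharp extra factor 4/3 for every block with at least three edges.

## 1. Introduction

Graphs are finite and may have multiple edges. Let $\alpha(G)$ and $\alpha^*(G)$ be the numbers of acyclic and totally cyclic orientations of $G$. Let $\tau(G)$ be the number of spanning trees (maximal spanning forests, if $G$ is disconnected). A graph is *series–parallel* if it has no $K_4$ minor. This class contains all graphs obtained from an edge by repeatedly doubling and subdividing edges.

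Merino and Welsh [8] conjectured that $\max\{\alpha,\alpha^*\}\ge\tau$ for graphs without loops or bridges. Conde and Merino [2] proposed the stronger inequalities $\alpha+\alpha^*\ge2\tau$ and $\alpha\alpha^*\ge\tau^2$. The last of these implies the other two. We give a new proof of the following theorem.

**Theorem 1** (Noble and Royle [9]). *If $G$ is a series–parallel graph without loops or bridges, then*
$$\alpha(G)\,\alpha^*(G)\ge\tau(G)^2 .$$

**Previous work.** To my knowledge, [9] contains the only previous proof of Theorem 1. It restricts the series and parallel classes of a minimal counterexample and introduces a replacement relation on two-terminal graphs. It then shows that a list of 19 graphs contains all the relevant irreducible ones. This last step examines the 380 series and parallel compositions of members of the list, with the help of a computer.

Xu, Dong and Xu [11] proved $\alpha\alpha^*\ge\tau^2$ for simple bridgeless chordal graphs. Along the way they gave an analytic proof, with an extra factor $8e^{6/5}/25\approx1.06$, for nontrivial 2-trees, which form a subclass of the series–parallel graphs. Váli [10] proved the inequality for connected loopless bridgeless graphs with $n$ vertices and either at most $1.21(n-1)$ or at least $5.62(n-1)$ edges. Knauer, Martínez-Sandoval and Merino [5] sharpened the reduction of series and parallel classes, and proved the inequality for matroids of small cyclic width or height. None of these results contains Theorem 1. For general matroids the inequality is false [1].

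**What is new.** We prove by induction that every two-terminal series–parallel network satisfies one quadratic inequality (Proposition 5). Theorem 1 then follows in a line. The argument needs no reduction of series or parallel classes, no replacement relation and no list of graphs. It also gives a stronger result.

**Theorem 2.** *Let $G$ be as in Theorem 1, and let $b$ be the number of its blocks with at least three edges. Then*
$$\alpha(G)\,\alpha^*(G)\ge(4/3)^b\,\tau(G)^2 .$$
*Equality holds when every block is a triangle.*

The analogous factor $4/3$ for lattice path matroids is due to Knauer, Martínez-Sandoval and Ramírez Alfonsín [6].

The parameters, composition rules and duality in Section 2 are those of [9] in different coordinates, and we prove everything we need about them. The multiplicative quantity $x$ of Section 3 appears in dual form in [11], where it is bounded for 2-trees by an exponential function of the effective conductance. The only outside result we use is Dirac's theorem [3]: *every nonempty simple graph of minimum degree at least three has a $K_4$ minor.*

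## 2. Networks

A *network* is a graph with two terminals, a source $u$ and a sink $v$, built by the following rules.

* A single edge $uv$ is a network, denoted $E$.
* The *series composition* $N_1\cdot N_2$ of two disjoint networks identifies the sink of $N_1$ with the source of $N_2$. Its terminals are the source of $N_1$ and the sink of $N_2$.
* The *parallel composition* $N_1\parallel N_2$ identifies the two sources and identifies the two sinks.

The first lemma is classical; see [4] and, for background, [7].

**Lemma 3.** *Let $G$ be a connected loopless series–parallel graph with at least two edges and no cut vertex. For every edge $e=uv$, the graph $G-e$ is a network with terminals $u,v$. If $G$ has at least three edges, then for some $e$ this network is a composition of a network with a single edge.*

*Proof.* Use induction on the number of edges. If there are two, then $G-e=E$. Otherwise, by Dirac's theorem, $G$ has two edges $g,h$ that are parallel or meet at a vertex of degree two. So $G$ arises from a smaller graph $G'$ satisfying the hypotheses by doubling or subdividing an edge $g'$ to form $g,h$.

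If $e\notin\{g,h\}$, then $G-e$ arises from the network $G'-e$ by doubling or subdividing an edge, so it is a network. If $e\in\{g,h\}$, then $G-e$ is a parallel or series composition of the network $G'-g'$ with a single edge. ∎

Call an orientation of a network *forward* if it contains a directed path from $u$ to $v$, and *backward* if it contains one from $v$ to $u$. Call it *anchored* if every vertex can reach a terminal and can be reached from a terminal, where paths of length zero are allowed. We attach six numbers to a network:

* $t$ is the number of spanning trees, and $f$ is the number of spanning forests with two components, one containing each terminal;
* $a$ is the number of acyclic orientations, and $p$ is the proportion of them that are forward;
* $c$ is the number of anchored orientations, and $q$ is the proportion of them that are **not** forward.

The numbers $t,f$ are positive because networks are connected. So are $a,c$: direct every copy of $E$ in the construction from its source to its sink. For $E$ itself,
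$$t=f=1,\qquad a=c=2,\qquad p=q=\tfrac12 .$$

Reversing all edges shows that "forward" may be replaced by "backward" in the definitions of $p$ and $q$. An acyclic orientation cannot be both forward and backward.

An anchored orientation must be forward or backward. Otherwise $u$ and $v$ lie in different strong components, and every vertex lies in one of these two. By connectedness an edge joins the two components, and this gives a directed path between the terminals, a contradiction. Hence every network satisfies
$$p\le\tfrac12,\qquad q\le\tfrac12. \tag{1}$$

**Lemma 4.** *The parameters of a composition are determined as follows.*

| series: $N_1\cdot N_2$ | parallel: $N_1\parallel N_2$ |
|---|---|
| $t=t_1t_2,\quad f=f_1t_2+t_1f_2$ | $f=f_1f_2,\quad t=t_1f_2+f_1t_2$ |
| $a=a_1a_2,\quad p=p_1p_2$ | $c=c_1c_2,\quad q=q_1q_2$ |
| $c=c_1c_2(1-2q_1q_2)$ | $a=a_1a_2(1-2p_1p_2)$ |
| $c(1-q)=c_1(1-q_1)\,c_2(1-q_2)$ | $a(1-p)=a_1(1-p_1)\,a_2(1-p_2)$ |

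*Proof.* The first row follows by restricting a tree or forest to the two parts. For the other rows, write an orientation as a pair $(O_1,O_2)$ of orientations of the parts.

*Series.* The pair is acyclic exactly when both $O_i$ are, and forward exactly when both are. This gives the second row.

The pair is anchored exactly when both $O_i$ are anchored and the common vertex can reach, and be reached from, a terminal of the composition. For anchored $O_1,O_2$, the last condition fails in two ways:

* $O_1$ is not forward and $O_2$ is not backward;
* $O_1$ is not backward and $O_2$ is not forward.

Each accounts for $c_1c_2q_1q_2$ pairs, and they are disjoint because $O_1$ is forward or backward. This gives the third row. Neither failure occurs when both $O_i$ are forward, which gives the fourth.

*Parallel.* The pair is anchored exactly when both $O_i$ are, and is not forward exactly when neither is. This gives the second row.

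A pair of acyclic orientations contains a directed cycle exactly when one is forward and the other is backward. These are two disjoint possibilities, each accounting for $a_1a_2p_1p_2$ pairs. This gives the third row. Neither possibility occurs when neither $O_i$ is forward, which gives the fourth. ∎

We record three consequences.

**Order.** Series composition is associative and its formulas are symmetric. So reordering the pieces of a series composition does not change its parameters.

**Duality.** Exchanging series and parallel throughout a construction of $N$ gives a network with the same number of edges, in which $(t,a,p)$ and $(f,c,q)$ have been exchanged.

**A better bound.** By (1) and the second row,
$$p\le\tfrac14\ \text{ for a series composition},\qquad q\le\tfrac14\ \text{ for a parallel composition}. \tag{2}$$

Finally, let $G$ be obtained from a network $N$ by adding an edge $e$ between its terminals. Then
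$$\tau(G)=t+f,\qquad \alpha(G)=2a(1-p),\qquad \alpha^*(G)=2c(1-q). \tag{3}$$
For the first formula, split the trees according to whether they contain $e$. For the others, direct $e$ from $v$ to $u$; by reversal this accounts for half of the orientations in question. The orientation of $G$ is then acyclic exactly when its restriction to $N$ is acyclic and not forward. It is totally cyclic, that is, strongly connected, exactly when its restriction is anchored and forward.

## 3. The key inequality

**Proposition 5.** *Every network satisfies*
$$ac\ge\tfrac85\,(t^2+f^2).$$

Put $\psi(s)=1+\frac45s+\frac25s^2$. The proof uses two inequalities, valid for all $r,s\ge0$:
$$\tfrac65(1+r^2)\,\psi(s)\ \ge\ \psi(r+s), \tag{A}$$
$$(1+r^2)\,\frac{\frac85(1+s^2)+\psi(s)}{2}\ \ge\ 1+(r+s)^2. \tag{B}$$
In (A), 25 times the difference of the two sides is
$$
\begin{aligned}
&(5+4s+2s^2)-20(1+s)r+(20+24s+12s^2)r^2\\
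&\qquad=2(1+s-2r)^2+3(1-2r-2rs)^2\ \ge\ 0 .
\end{aligned}
$$
In (B), 10 times the difference is
$$
\begin{aligned}
&(3+4s)-20sr+(3+4s+10s^2)r^2\\
&\qquad=s(2-3r)^2+3r^2(1-s)^2+\tfrac13(3-4rs)^2+r^2s+\tfrac53r^2s^2\ \ge\ 0 .
\end{aligned}
$$

*Proof of Proposition 5.* For any network define
$$r=\frac ft,\qquad w=\frac{ac}{t^2},\qquad x=w(1-q).$$
We must show that $w\ge\frac85(1+r^2)$. By Lemma 4, a series composition of two networks satisfies
$$r=r_1+r_2,\qquad x=x_1x_2,\qquad w=w_1w_2(1-2q_1q_2). \tag{4}$$

Use induction on the number of edges. A single edge has $r=1$, $w=4$ and $x=2$, so the claim holds for it.

Let $N$ have at least two edges. The proposition is unchanged by duality, so we may assume that $N$ is a series composition. Splitting it as far as possible, write $N$ as a series composition of $j$ single edges and $k$ parallel compositions $B_1,\dots,B_k$, where $j+k\ge2$. From now on, the subscript $i$ refers to $B_i$.

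By induction and (2),
$$w_i\ge\tfrac85(1+r_i^2),\qquad q_i\le\tfrac14,\qquad\text{and hence}\qquad x_i\ge\tfrac65(1+r_i^2).$$
Since $\psi(0)=1$, repeated use of (A) gives
$$x_1\cdots x_i\ \ge\ \psi(r_1+\dots+r_i)\qquad(0\le i\le k). \tag{5}$$

*Case 1: $j\ge1$.* Put $s=r_1+\dots+r_k$, so that $r(N)=j+s$. Reorder the pieces so that $N=M\cdot E$. By (4) and (5),
$$w(N)=4x(M)=2^{j+1}x_1\cdots x_k\ \ge\ 2^{j+1}\psi(s)\ \ge\ \tfrac85\bigl(1+(j+s)^2\bigr).$$
The last inequality holds coefficient by coefficient in $s$, because every integer $j\ge1$ satisfies
$$5\cdot2^j\ge4(1+j^2),\qquad 2^j\ge2j,\qquad 2^j\ge2 .$$
(These hold for $j=1,2$, and from $j=2$ onwards each right side at most doubles when $j$ increases by one.)

*Case 2: $j=0$.* Then $k\ge2$ and $N=M\cdot B_k$, where $M=B_1\cdots B_{k-1}$. Put $s=r(M)$, so that $r(N)=r_k+s$. We have $w(M)\ge\frac85(1+s^2)$ by induction, and $x(M)\ge\psi(s)$ by (5). Using (4) with $q_k\le\frac14$, and then (B), we obtain
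$$
\begin{aligned}
w(N)&\ \ge\ w_k\,w(M)\Bigl(1-\frac{q(M)}2\Bigr)\ =\ w_k\,\frac{w(M)+x(M)}2\\
&\ \ge\ \tfrac85(1+r_k^2)\,\frac{\frac85(1+s^2)+\psi(s)}2\ \ge\ \tfrac85\bigl(1+(r_k+s)^2\bigr).
\end{aligned}
$$
This completes the induction. ∎

*Remark.* The constant $8/5$ is best possible, since paths with two or three edges attain it. The coefficients of $\psi$ are the smallest that make the coefficient comparison in Case 1 work.

## 4. Proof of Theorem 1

Every cycle lies in one block, so $\tau$, $\alpha$ and $\alpha^*$ are multiplicative over blocks. Isolated vertices contribute a factor 1. We may therefore assume that $G$ is a single block. As it has no loops or bridges, it has at least two edges.

If it has exactly two, they are parallel and $\tau=\alpha=\alpha^*=2$. Otherwise take any edge $e$. By Lemma 3, $G-e$ is a network with at least two edges. By (1) and (2), it satisfies $(1-p)(1-q)\ge\frac34\cdot\frac12$. Now (3) and Proposition 5 give
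$$\alpha(G)\alpha^*(G)=4(1-p)(1-q)\,ac\ \ge\ \tfrac{12}5(t^2+f^2)\ \ge\ \tfrac65(t+f)^2=\tfrac65\,\tau(G)^2 .$$
This proves Theorem 1. ∎

## 5. The sharp constant: proof of Theorem 2

By multiplicativity, it suffices to show that $\rho=\alpha(G)\alpha^*(G)/\tau(G)^2$ is at least $4/3$ when $G$ is a block with at least three edges. By Lemma 3, choose $e$ so that $N=G-e$ is a composition of a network $M$ with a single edge. By (3), in terms of the parameters of $N$,
$$\rho=\frac{4(1-p)(1-q)\,ac}{(t+f)^2}=\frac{4(1-p)\,x}{(1+r)^2}.$$
The middle expression is unchanged by duality, so we may assume that $N=M\cdot E$. Writing $s=r(M)$, we have $p=p(M)/2$, $x=2x(M)$ and $r=1+s$.

* If $M=E$, then $G$ is a triangle and $\rho=6\cdot2/3^2=4/3$.
* If $M$ is a series composition, then $p\le\frac18$ by (2). Proposition 5 gives $ac\ge\frac45(t+f)^2$, so $\rho\ge4\cdot\frac78\cdot\frac12\cdot\frac45=\frac75$.
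* If $M$ is a parallel composition, then (2) and Proposition 5 give $x(M)\ge\frac65(1+s^2)$. By Cauchy–Schwarz this is at least $\frac6{25}(2+s)^2$. Since $p\le\frac14$, we get $\rho\ge4\cdot\frac34\cdot2\cdot\frac6{25}=\frac{36}{25}$.

In every case $\rho\ge4/3$, and the triangle attains this value. ∎

In particular, equality holds in Theorem 1 exactly when every block containing an edge is a pair of parallel edges.
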